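\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cl}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ain}{\alpha^{*}_{\mathrm{in}}}
\newcommand{\abd}{\alpha^{*}_{\mathrm{bd}}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\spt}{supp}

\begin{document}

\title[Sharp H\"older solvability and uniqueness]{Sharp H\"older solvability and uniqueness for weighted Poisson equations on domains with capacity density conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

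\begin{abstract}
We prove global H\"older solvability without loss of exponent for weighted $p$-Poisson equations on domains satisfying a capacity density condition. The source is a distribution with interior Morrey growth of order $\beta$, with no restriction on its support, and $\beta\in(0,1)$ is any number below the optimal exponents of the homogeneous equation. For the $p$-Laplacian, this range is exactly the one in which nonnegative sources have nonnegative $C^\beta$ solutions. For $p\ne2$, we prove uniqueness on unbounded domains in which the boundary distance grows like $|x|^\sigma$ with $\sigma<q/(q+\beta|p-2|)$, where $q=\min\{p,2\}$. For $p\le n$, convex examples show that this threshold cannot be raised.
\end{abstract}

\maketitle

\section{Introduction}
Let $1<p<\infty$, let $w$ be a $p$-admissible weight on $\R^n$, $n\ge2$, and let $\Omega\subsetneq\R^n$ be a nonempty open set satisfying a capacity density condition. We study
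\begin{equation}\label{eqn:DE}
\begin{cases}
-\Delta_{p,w}u:=-\divergence(w|\nabla u|^{p-2}\nabla u)=\nu&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Write $\delta(x)=\dist(x,\partial\Omega)$. The model source is a signed Radon measure such that, for some $0\le\lambda<p$,
\begin{equation}\label{eqn:morrey}
|\nu|(B(x,r))\le Mr^{-\lambda}w(B(x,r))\quad(x\in\Omega,\ 0<r<\delta(x)/2).
\end{equation}
Scaling predicts the H\"older exponent $\beta=(p-\lambda)/(p-1)$.

Hara \cite[Theorem 3.4]{Hara} solved \eqref{eqn:DE} with $g=0$ for measures that satisfy \eqref{eqn:morrey} and have finite support depth $\|\delta\|_{L^\infty(\spt\nu)}$. The solution is H\"older continuous with an unspecified exponent smaller than $\beta$, and its uniqueness is proved if $\Omega$ is bounded or $p=2$ \cite[Theorem 3.5]{Hara}. The method is Ancona's barrier construction \cite{Ancona}, as developed in \cite{HaraBarrier,HaraHolder}. For unweighted equations on bounded domains, the barrier in \cite{HaraHolder} already has the exponent $\beta$ when $\beta$ is small.

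In this paper, we remove the depth assumption and the loss of exponent, and we find the range of $\beta$ in which this is possible. Let $\ain$ and $\abd$ be the optimal interior and boundary exponents of the homogeneous equation. For $0<\beta<\min\{\ain,\abd,1\}$, Theorem \ref{thm:main} gives a solution with
\[
[u]_{C^\beta(\cl\Omega)}\le C\bigl(M^{1/(p-1)}+[g]_{C^\beta}\bigr),
\]
and shows that every solution with $u(x)=O(|x|^\beta)$ obeys this estimate. The source need not be a measure. It may be any distribution satisfying a dual form of \eqref{eqn:morrey}, and this class is optimal (Corollary \ref{cor:criterion}). The boundary estimate fails for $\beta>\abd$ on every such domain, and also for $\beta=\abd$ if $w=1$ (Theorem \ref{thm:necessity}).

We then consider uniqueness for $p\ne2$ on unbounded domains. Put
\begin{equation}\label{eqn:sigma}
\sigma(\Omega):=\liminf_{R\to\infty}\frac{\log\sup_{\Omega\cap B(0,R)}\delta}{\log R},
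\qquad
\sigma_*:=\frac{q}{q+\beta|p-2|},\qquad q:=\min\{p,2\}.
\end{equation}
Thus $0\le\sigma(\Omega)\le1$, with the value zero for domains of finite inradius. Theorem \ref{thm:uniqueness} gives uniqueness if $\sigma(\Omega)<\sigma_*$. In particular, the bounded solution of \cite{Hara} is unique for all $p$ whenever $\sigma(\Omega)<1$. For $w=1$, $p\le n$ and each $\sigma\in(\sigma_*,1)$, Theorem \ref{thm:example} gives two solutions on a convex domain with $\sigma(\Omega)=\sigma$. It also shows that the uniqueness of bounded solutions on unbounded domains in \cite[Theorem 3.5]{Hara} does not extend from $p=2$ to other exponents. We do not settle uniqueness when $\sigma(\Omega)=\sigma_*$, or when the depth is finite and $\sigma(\Omega)=1$.

The interior relation between Morrey growth and H\"older continuity is classical; see \cite{RZ}, and \cite{KZ} for the sharp exponent. For $\nu=0$, preservation of the H\"older exponent was related to the decay of harmonic measure in \cite{Aikawa,AS}; see \cite{CHMPZ} for linear equations on unbounded sets. Linear Poisson problems on rough domains are treated in \cite{Seo} and in the announcement \cite{BMP}. A ratio estimate and divergence data appear for linear parabolic equations in \cite{HaraParabolic}, where strong barriers and superposition are used. Our proof uses neither. It compares a truncation of $u$ with its harmonic replacement and absorbs the resulting error. For the $p$-Laplacian on unbounded domains, uniqueness and comparison have been studied by energy estimates in cylinders \cite{CX}, and in strips and half-spaces for $C^1$ solutions \cite{FMS,EFMS}. We combine estimates of that kind with De Giorgi's level sets and the trace inequality of \cite{Hara}.

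Section 2 fixes notation and records the interior estimates. Section 3 proves solvability. Section 4 contains a local comparison estimate, the uniqueness theorem and the examples. Section 5 uses the comparison estimate to prove that the restriction on $\beta$ is necessary.

\section{Preliminaries and standard estimates}

\subsection{Weights, capacity, and decay exponents}
A weight is $p$-admissible if $dw=w\,dx$ is doubling and supports a $(1,p)$-Poincar\'e inequality. We refer to \cite[Chapters 1--3, 6 and 20]{HKM} for the spaces $H^{1,p}$, $H^{1,p}_0$ and $H^{1,p}_{\loc}$, the capacity $\mathrm{cap}_{p,w}$, and the homogeneous theory. For $B=B(x,r)$, write $aB=B(x,ar)$, $v_B=\fint_Bv\,dw$ and
\[
E(v;B):=r\left(\fint_B|\nabla v|^p\,dw\right)^{1/p}.
\]
The Poincar\'e inequalities bound $(\fint_B|v-v_B|^p\,dw)^{1/p}$ by $CE(v;B)$, and bound $(\fint_B|v|^p\,dw)^{1/p}$ by the same quantity if $v\in H^{1,p}_0(B;w)$.

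Throughout the paper we assume that, for some $\gamma>0$,
\begin{equation}\label{eqn:cdc}
\frac{\mathrm{cap}_{p,w}(\cl{B(\xi,R)}\setminus\Omega,B(\xi,2R))}{\mathrm{cap}_{p,w}(\cl{B(\xi,R)},B(\xi,2R))}\ge\gamma
\quad(\xi\in\partial\Omega,\ R>0).
\end{equation}
A continuous weak solution of $\Delta_{p,w}h=0$ is called \emph{harmonic}. Let $\ain$ be the supremum of the $\alpha>0$ for which there is $C$ such that
\begin{equation}\label{eqn:ain}
\osc_{B(x,r)}h\le C(r/R)^\alpha\osc_{B(x,R)}h\quad(0<r\le R)
\end{equation}
for all balls $B(x,R)\subset\Omega$ and all bounded harmonic $h$ in $B(x,R)$. Let $\abd$ be the supremum of the $\alpha>0$ for which there is $C$ such that
\begin{equation}\label{eqn:abd}
\sup_{\Omega\cap B(\xi,r)}|h|\le C(r/R)^\alpha\sup_{\Omega\cap B(\xi,R)}|h|\quad(0<r\le R)
\end{equation}
for all $\xi\in\partial\Omega$, $R>0$ and all bounded harmonic $h$ in $\Omega\cap B(\xi,R)$ that tend to zero on $\partial\Omega\cap B(\xi,R)$. Both exponents are positive, the second by \eqref{eqn:cdc} and the Wiener estimate \cite[Chapter 6]{HKM}.

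If $w=1$, the interior gradient bound gives \eqref{eqn:ain} with $\alpha=1$. If in addition $\Omega$ is convex, then \eqref{eqn:cdc} holds, and so does \eqref{eqn:abd} with $\alpha=1$, by comparison with a radial $p$-harmonic function vanishing on an exterior ball of radius $R$.

The constants $C,c>0$ may depend on $n$, $p$, $\gamma$, the doubling and Poincar\'e constants, the exponents in the statement, and fixed choices of $\alpha$ and $C$ in \eqref{eqn:ain} and \eqref{eqn:abd}. The symbol $\asymp$ denotes two-sided bounds with such constants.

Put $\A(z)=|z|^{p-2}z$. With $W=|z_1|+|z_2|$, we have the standard inequalities
\begin{equation}\label{eqn:monotone}
\begin{aligned}
(\A(z_1)-\A(z_2))\cdot(z_1-z_2)&\ge cW^{p-2}|z_1-z_2|^2,\\
|\A(z_1)-\A(z_2)|&\le CW^{p-2}|z_1-z_2|.
\end{aligned}
\end{equation}
If $|z_1-z_2|>\tau|z_1|$, then $|z_1-z_2|\le W\le C_\tau|z_1-z_2|$. Hence, for every $\tau>0$,
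\begin{equation}\label{eqn:tau}
|z_1-z_2|^p\le\tau^p|z_1|^p+C_\tau(\A(z_1)-\A(z_2))\cdot(z_1-z_2).
\end{equation}

\subsection{Estimates for Morrey data}
We call $B(x,r)$ an \emph{interior ball} if $x\in\Omega$ and $0<r<\delta(x)/2$. On such a ball, $\delta>r$. We quote two trace inequalities. The first is \cite[Lemma 2.1]{Hara}, applied to $\mathbf1_B\mu$, and the second is \cite[Corollary 3.13]{Hara}.

\begin{lemma}\label{lem:trace}
Let $\mu\ge0$ satisfy \eqref{eqn:morrey}, where $0\le\lambda<p$. If $B=B(x,r)$ is an interior ball and $\varphi\in C_c^\infty(B)$, then
\begin{equation}\label{eqn:trace}
\int_B|\varphi|^p\,d\mu\le CMr^{p-\lambda}\int_B|\nabla\varphi|^p\,dw.
\end{equation}
Moreover, for all $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eqn:hardy}
\int_\Omega|\varphi|^p\delta^{\lambda-p}\,d\mu\le CM\int_\Omega|\nabla\varphi|^p\,dw.
\end{equation}
\end{lemma}

The case $d\mu=dw$, $\lambda=0$ of \eqref{eqn:hardy} is Hardy's inequality. From now on,
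\[
0<\beta<1,\qquad\lambda_\beta:=p-(p-1)\beta\in(1,p).
\]
For a distribution $\nu$ on $\Omega$, let $\|\nu\|_\beta$ be the least $N\in[0,\infty]$ such that
\begin{equation}\label{eqn:data}
|\langle\nu,\varphi\rangle|\le N^{p-1}r^{-\lambda_\beta}w(B)E(\varphi;B)
\end{equation}
for all interior balls $B=B(x,r)$ and all $\varphi\in C_c^\infty(B)$. By \eqref{eqn:trace} and H\"older's inequality,
\begin{equation}\label{eqn:measure-data}
\|\nu\|_\beta\le CM^{1/(p-1)}\quad\text{if \eqref{eqn:morrey} holds with }\lambda=\lambda_\beta.
\end{equation}
Another example is $\nu=\divergence(w\mathbf f)$, where $\fint_B|\mathbf f|^{p/(p-1)}\,dw\le N^pr^{(\beta-1)p}$ on interior balls. If $\|\nu\|_\beta<\infty$, a partition of unity extends $\nu$ to $H^{1,p}$ functions with compact support in $\Omega$. These functions are admissible tests for weak solutions, that is, for distributional solutions in $H^{1,p}_{\loc}$.

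The next lemma rests on Campanato's perturbation argument. We include the proof because $\nu$ need not be a measure.

\begin{lemma}\label{lem:interior}
Let $\|\nu\|_\beta\le N<\infty$, $0<b\le\beta$ and $b<\ain$. A weak solution of $-\Delta_{p,w}u=\nu$ in an open set $U\subset\Omega$ has a continuous representative. For every interior ball $B=B(x,r)\Subset U$ and every $k\in\R$,
\begin{align}
E((u-k)_\pm;\tfrac12B)&\le C\left(\fint_B(u-k)_\pm^p\,dw\right)^{1/p}+CNr^\beta,\label{eqn:caccioppoli}\\
u(x)-k&\le C\left(\fint_B(u-k)_+^p\,dw\right)^{1/p}+CNr^\beta.\label{eqn:one-sided}
\end{align}
If $B(x,\delta(x))\subset U$, then also
\begin{equation}\label{eqn:interior}
E(u;B)+\osc_Bu\le C\left(\frac r{\delta(x)}\right)^b\left(\osc_{B(x,\delta(x))}u+N\delta(x)^\beta\right).
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eqn:caccioppoli}, test with $\pm(u-k)_\pm\eta^p$, where $\eta$ is a cutoff in $B$, and use \eqref{eqn:data} and Young's inequality.

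Let $z\in H^{1,p}(B_R;w)$ solve the equation in an interior ball $B_R=B(x,R)$. For $r\le R$, let $h$ be the harmonic replacement of $z$ in $B_r$. Testing with $z-h$ and using \eqref{eqn:tau} and \eqref{eqn:data} gives, for every $\tau>0$,
\[
E(z-h;B_r)\le\tau E(z;B_r)+C_\tau Nr^\beta.
\]
Fix $b<\alpha<\ain$ and let $0<\theta<1/4$. The homogeneous Caccioppoli estimate, \eqref{eqn:ain}, local boundedness and the minimality of $h$ give
\[
E(h;B_{\theta r})\le C\osc_{B_{2\theta r}}h\le C\theta^\alpha\osc_{B_{r/2}}h\le C\theta^\alpha E(z;B_r).
\]
Choosing first $\theta$ and then $\tau$ small, we obtain $E(z;B_{\theta r})\le\frac12\theta^bE(z;B_r)+CNr^\beta$. Iteration yields $E(z;B_r)\le C(r/R)^bZ$, where $Z=E(z;B_R)+NR^\beta$. The same argument applies in the interior balls $B(y,R/2)$, $y\in B_{R/2}$. Telescoping averages, we conclude that $z$ is continuous in $B_{R/2}$ and that
\begin{equation}\label{eqn:campanato}
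|z(x)-z_{B_R}|\le CZ,\qquad
E(z;B_r)+\osc_{B_r}z\le C(r/R)^bZ\quad(r\le R/2).
\end{equation}
In particular, $u$ is continuous. Taking $R=\delta(x)/8$ and using \eqref{eqn:caccioppoli} proves \eqref{eqn:interior} for $r\le\delta(x)/16$. For larger $r$, cover $B$ by boundedly many balls of radius $\delta(x)/16$ centered in $B$, and apply \eqref{eqn:caccioppoli} to their doubles.

To prove \eqref{eqn:one-sided}, put $f=(u-k)_+$ and let $z\in f+H^{1,p}_0(\frac12B;w)$ solve $-\Delta_{p,w}z=\nu$. Comparison gives $u-k\le z$ in $\frac12B$. Testing with $z-f$ gives $E(z;\frac12B)\le CE(f;\frac12B)+CNr^\beta$. By \eqref{eqn:campanato} and the Poincar\'e inequality for $z-f$,
\[
z(x)\le f_{\frac12B}+CE(f;\tfrac12B)+CNr^\beta.
\]
Now apply \eqref{eqn:caccioppoli}.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\|\nu\|_\beta<\infty$. Suppose that on each open $U\Subset\Omega$ the functions $u_j$, for $j$ large, are uniformly bounded weak solutions of $-\Delta_{p,w}u_j=\nu$. Then a subsequence converges locally uniformly to a weak solution in $\Omega$.
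\end{lemma}
\begin{proof}
By \eqref{eqn:caccioppoli} and \eqref{eqn:campanato}, the gradients are locally bounded in $L^p(w)$, and a subsequence converges locally uniformly. Let $0\le\eta\in C_c^\infty(\Omega)$. Testing the difference of two equations with $\eta(u_i-u_j)$ shows that
\[
\int_\Omega\eta\,(\A(\nabla u_i)-\A(\nabla u_j))\cdot\nabla(u_i-u_j)\,dw\longrightarrow0
\]
along this subsequence. By \eqref{eqn:tau}, the gradients converge in $L^p_{\loc}(\Omega;w)$.
\end{proof}

\section{Solvability without loss of exponent}

\subsection{Boundary decay and existence}
The following estimate takes the place of a barrier. The constant $C_0$ does not depend on $\theta$ or on the width $\epsilon$ of the boundary layer.

\begin{lemma}\label{lem:step}
Let $0<\alpha<\abd$. There is $C_0$ such that, for all $\theta,\epsilon\in(0,1/2)$, the following holds with some $C_1=C_1(\theta,\epsilon)$. Let $\|\nu\|_\beta\le N<\infty$, and let $u$ be a weak solution of $-\Delta_{p,w}u=\nu$ in $\Omega$. Let $B=B(\xi,R)$ with $\xi\in\partial\Omega$, let $k\in\R$ and $H\ge0$, and suppose that
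\[
u\le k+H\ \text{ in }\Omega\cap2B,\qquad u\le k\ \text{ in }\Omega\cap2B\cap\{\delta<\epsilon R\}.
\]
If $x\in\Omega$ and $\delta(x)=|x-\xi|=\theta R$, then
\[
u(x)\le k+C_0\theta^\alpha H+C_1NR^\beta.
\]
\end{lemma}
\begin{proof}
Let $f=(u-k)_+$, extended by zero outside $\Omega$. On $\cl B$, this function vanishes off the compact set $\Sigma=\{y\in\Omega\cap\cl B:\delta(y)\ge\epsilon R\}$. Cover $\Sigma$ by at most $C_\epsilon$ balls of radius $\epsilon R/8$ centered in $\Sigma$. Their doubles are interior balls contained in $2B$, so \eqref{eqn:caccioppoli} gives
\begin{equation}\label{eqn:f-energy}
E(f;B)\le C_\epsilon(H+NR^\beta).
\end{equation}
Let $h\in f+H^{1,p}_0(\Omega\cap B;w)$ be harmonic in $\Omega\cap B$. Then $0\le h\le H$. By \eqref{eqn:cdc} and the Wiener criterion, $h$ tends to zero on $\partial\Omega\cap B$. Thus \eqref{eqn:abd} gives $h\le H':=C\theta^\alpha H$ in $\Omega\cap2\theta B$, with $C$ independent of $\theta$ and $\epsilon$.

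The function $\varphi=(f-h)_+$ belongs to $H^{1,p}_0(\Omega\cap B;w)$ and vanishes off $\Sigma$. It is therefore a test function for both $u$ and $h$. Since $\nabla u=\nabla f$ on $\{\varphi>0\}$,
\begin{equation}\label{eqn:step-test}
\int_{\{\varphi>0\}}(\A(\nabla f)-\A(\nabla h))\cdot\nabla(f-h)\,dw=\langle\nu,\varphi\rangle.
\end{equation}
A partition of unity subordinate to the doubled balls, \eqref{eqn:data}, and the Poincar\'e inequality in $H^{1,p}_0(B;w)$ bound the right-hand side by $C_\epsilon N^{p-1}R^{-\lambda_\beta}w(B)E(\varphi;B)$. Hence \eqref{eqn:tau} and Young's inequality give, for every $\tau>0$,
\begin{equation}\label{eqn:phi-energy}
E(\varphi;B)\le\tau E(f;B)+C_{\tau,\epsilon}NR^\beta.
\end{equation}
On $B(x,\theta R/4)$ we have $(u-k-H')_+\le\varphi$. By \eqref{eqn:one-sided}, doubling and the Poincar\'e inequality,
\[
u(x)\le k+H'+C_\theta E(\varphi;B)+CNR^\beta.
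\]
Insert \eqref{eqn:f-energy} and \eqref{eqn:phi-energy}, and choose $\tau$ so that $C_\theta C_\epsilon\tau\le\theta^\alpha$.
\end{proof}

A \emph{solution of \eqref{eqn:DE}} is a weak solution in $H^{1,p}_{\loc}(\Omega;w)\cap C(\cl\Omega)$ that equals $g$ on $\partial\Omega$. We write $[\cdot]_{C^\beta}$ for the H\"older seminorm. By McShane's extension, which preserves this seminorm, we may regard $g$ as defined on $\R^n$. We use the growth condition
\begin{equation}\label{eqn:growth}
u(x)=O(|x|^\beta)\quad\text{as }|x|\to\infty,\ x\in\Omega,
\end{equation}
which is void if $\Omega$ is bounded.

\begin{theorem}\label{thm:main}
Assume \eqref{eqn:cdc}, and let $0<\beta<\min\{\abd,1\}$. Suppose that
\[
L:=\|\nu\|_\beta+[g]_{C^\beta(\R^n)}<\infty.
\]
Then \eqref{eqn:DE} has a solution satisfying \eqref{eqn:growth}. Every such solution satisfies
\begin{equation}\label{eqn:main-bound}
|u-g|\le CL\delta^\beta\quad\text{in }\Omega.
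\end{equation}
If $0<b\le\beta$ and $b<\ain$, it also satisfies
\begin{equation}\label{eqn:main-interior}
E(u;B(x,r))+\osc_{B(x,r)}u\le CL\delta(x)^{\beta-b}r^b
\end{equation}
on interior balls. If $\beta<\ain$, then
\begin{equation}\label{eqn:holder}
[u]_{C^\beta(\cl\Omega)}\le CL.
\end{equation}
If $\nu\ge0$ and $g=0$, one of these solutions is the least nonnegative weak solution of the equation.
\end{theorem}
\begin{proof}
We begin with the estimates. Fix $\beta<\alpha<\abd$. Let $u$ be any weak solution in $\Omega$. We claim that
\begin{equation}\label{eqn:claim}
K:=\sup_\Omega\frac{(u-g)_+}{\delta^\beta}<\infty\quad\Longrightarrow\quad K\le CL.
\end{equation}
Let $x\in\Omega$, let $\xi$ be a nearest boundary point, and put $R=\delta(x)/\theta$. Lemma \ref{lem:step} applies with $k=g(x)+L(3R)^\beta+K(\epsilon R)^\beta$ and $H=K(2R)^\beta$. It gives
\[
\frac{u(x)-g(x)}{\delta(x)^\beta}\le\bigl((\epsilon/\theta)^\beta+2C_0\theta^{\alpha-\beta}\bigr)K+C_{\theta,\epsilon}L.
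\]
Choose first $\theta$ and then $\epsilon$ so that the coefficient of $K$ is at most $1/2$. Taking the supremum over $x$ proves \eqref{eqn:claim}.

Now let $u$ solve \eqref{eqn:DE} and satisfy \eqref{eqn:growth}. Fix $P>0$ with $|u-g|\le P(1+|x|^\beta)$ in $\Omega$. For $\xi\in\partial\Omega$ and $\tau>0$, put $\tilde g=g+\tau+2P|\cdot-\xi|^\beta$. The set $\{u\ge\tilde g\}$ is a compact subset of $\Omega$. Hence \eqref{eqn:claim} applies with $\tilde g$ in place of $g$, and $u\le\tilde g+C(L+P)\delta^\beta$. At a given point, choose $\xi$ to be a nearest boundary point and let $\tau\downarrow0$. This shows that $K<\infty$, so $K\le CL$ by \eqref{eqn:claim}. The same argument for $-u$ proves \eqref{eqn:main-bound}.

It follows that $\osc_{B(x,\delta(x))}u\le CL\delta(x)^\beta$, and \eqref{eqn:interior} gives \eqref{eqn:main-interior}. If $\beta<\ain$, take $b=\beta$. This bounds $|u(x)-u(y)|$ by $CL|x-y|^\beta$ when $|x-y|<\delta(x)/2$. Otherwise $\delta(x),\delta(y)\le3|x-y|$, and the same bound follows from \eqref{eqn:main-bound}. This proves \eqref{eqn:holder}.

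We turn to existence. Subtracting a constant, assume that $g(0)=0$. Cutoff at scale $j$ and mollification give $g_j\in C_c^\infty(\R^n)$ with $[g_j]_{C^\beta}\le C[g]_{C^\beta}$ and $g_j\to g$ locally uniformly. Partial sums of a Whitney partition of unity give $\zeta_j\in C_c^\infty(\Omega)$ such that $0\le\zeta_j\le1$, $|\nabla\zeta_j|\le C/\delta$, and $\zeta_j=1$ on any given compact subset of $\Omega$ for large $j$. The Poincar\'e inequality gives $\|\zeta_j\nu\|_\beta\le C\|\nu\|_\beta$.

Let $\mathcal D$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_{L^p(w)}$. By Hardy's inequality, $\mathcal D\subset L^p(\delta^{-p}dw)$, and multiplication by a function in $C_c^\infty(\R^n)$ maps $\mathcal D$ continuously into $H^{1,p}_0(\Omega;w)$. Thus $\zeta_j\nu\in\mathcal D^*$, and minimization gives $u_j\in g_j+\mathcal D$ with $-\Delta_{p,w}u_j=\zeta_j\nu$ in $\mathcal D^*$. By Lemma \ref{lem:interior}, $u_j$ is continuous in $\Omega$. Take $k$ larger than both $\sup|g_j|$ and $\max_{\spt\zeta_j}|u_j|$. The functions $(\pm u_j-k)_+$ belong to $\mathcal D$ and vanish near $\spt\zeta_j$. Testing with them gives $|u_j|\le k$. Near each boundary point, $u_j$ is bounded and harmonic with Sobolev boundary values $g_j$. The Wiener criterion shows that these values are attained continuously.

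The first part of the proof now gives $|u_j-g_j|\le CL\delta^\beta$, uniformly in $j$. By Lemma \ref{lem:compact}, a subsequence converges to a weak solution $u$ satisfying \eqref{eqn:main-bound}. This estimate implies the boundary condition and \eqref{eqn:growth}.

Finally, let $\nu\ge0$ and $g=g_j=0$. For open $U\Subset\Omega$, the solution in $H^{1,p}_0(U;w)$ with datum $\zeta_j\nu$ is nonnegative. By comparison, it lies below every nonnegative weak solution $S$ with datum $\nu$. As $U$ increases to $\Omega$, these minimizers converge weakly to $u_j$ in $\mathcal D$. Hence $u\ge0$, and $u\le S$ for every such $S$.
\end{proof}

In particular, for the $p$-Laplacian on any convex domain $\Omega\ne\R^n$, estimate \eqref{eqn:holder} holds for every $0<\beta<1$.

\subsection{Conditions on the source}
The next corollary is the form of \cite[Corollary 3.8]{Hara} with matching exponents and without a depth assumption.

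\begin{corollary}\label{cor:criterion}
Let $0<\beta<\min\{\ain,\abd,1\}$ and $g=0$.
\begin{enumerate}
\item[(i)] A distribution $\nu$ satisfies $\|\nu\|_\beta<\infty$ if and only if \eqref{eqn:DE} has a solution for which $[u]_{C^\beta(\cl\Omega)}+\sup r^{-\beta}E(u;B(x,r))$ is finite, the supremum being taken over interior balls. The two quantities are comparable.
\item[(ii)] A measure $\nu\ge0$ satisfies \eqref{eqn:morrey} with $\lambda=\lambda_\beta$ if and only if \eqref{eqn:DE} has a solution with $[u]_{C^\beta(\cl\Omega)}<\infty$. The least constant $M$ is comparable to $[u]_{C^\beta(\cl\Omega)}^{p-1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Existence and the upper bounds for $u$ follow from Theorem \ref{thm:main} and \eqref{eqn:measure-data}. The converse in (i) is H\"older's inequality in the weak equation. The converse in (ii) is \cite[Lemma 3.7]{Hara}, which gives \eqref{eqn:morrey} with $\lambda=\lambda_\beta$ and $M=C[u]_{C^\beta(\cl\Omega)}^{p-1}$.
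\end{proof}

For sources of finite depth, we recover the estimates of \cite[Theorem 3.4]{Hara}, for every bounded solution and for all exponents below the homogeneous ones.

\begin{corollary}\label{cor:depth}
Let $g=0$. Let $\nu\ne0$ satisfy \eqref{eqn:morrey} with $0\le\lambda<p$, and suppose that $d:=\|\delta\|_{L^\infty(\spt\nu)}<\infty$. Put $\beta_0=(p-\lambda)/(p-1)$, and let $0<\beta\le\beta_0$ with $\beta<\min\{\abd,1\}$. Then \eqref{eqn:DE} has a bounded solution, and every solution with \eqref{eqn:growth} satisfies
\[
|u|\le CM^{1/(p-1)}d^{\beta_0-\beta}\min\{\delta,d\}^\beta.
\]
If $\beta<\ain$, then also $[u]_{C^\beta(\cl\Omega)}\le CM^{1/(p-1)}d^{\beta_0-\beta}$.
\end{corollary}
\begin{proof}
An interior ball meeting $\spt\nu$ has radius less than $d$. Hence \eqref{eqn:measure-data} gives $\|\nu\|_\beta\le CM^{1/(p-1)}d^{\beta_0-\beta}$. By Theorem \ref{thm:main}, it remains only to extend the bound $|u|\le k:=CM^{1/(p-1)}d^{\beta_0}$ from $\{\delta\le2d\}$ to $\Omega$. Fix $\xi\in\partial\Omega$, and define $f$, $h$ and $\varphi$ on $B(\xi,R)$ as in Lemma \ref{lem:step}. The support of $\varphi$ misses $\spt\nu$, so \eqref{eqn:step-test} gives $\varphi=0$. For $\beta<\alpha<\abd$ and fixed $x$, \eqref{eqn:abd} and \eqref{eqn:growth} now give $u(x)-k\le h(x)=O(R^{\beta-\alpha})$. Let $R\to\infty$, and argue in the same way for $-u$.
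\end{proof}

\begin{remark}
The extensions in \cite[Theorems 5.1 and 6.2]{Hara} are bounded solutions of \eqref{eqn:DE} on a slit domain or a cylinder, with sources as in Corollary \ref{cor:depth}. Restricting the corollary to the plane therefore improves the exponents for the fractional problems considered there. The numbers $\ain$ and $\abd$ are then those of the weighted extension domain.
\end{remark}

\section{Uniqueness on unbounded domains}

\subsection{A local comparison estimate}
Put $\chi=q/|p-2|$ if $p\ne2$, and $\chi=1$ if $p=2$.

\begin{lemma}\label{lem:comparison}
Let $0<b\le1$, $0<\chi'<\chi$, $0<D\le R$, $K>0$ and $x_0\in\Omega$. Let $u_1,u_2$ be continuous $H^{1,p}_{\loc}$ functions on $\Omega\cap B(x_0,2R)$ with $-\Delta_{p,w}u_1\le-\Delta_{p,w}u_2$. Put $v=u_1-u_2$ and $G=\{x\in\Omega\cap B(x_0,R):v(x)>0\}$. Suppose that, for $x\in G$, $0<r<\delta(x)/2$ and $i=1,2$,
\begin{equation}\label{eqn:comparison-hyp}
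\begin{gathered}
\delta(x)\le D,\qquad v(x)\le K(\delta(x)/D)^b,\\
E(u_i;B(x,r))+\osc_{B(x,r)}u_i\le K(r/D)^b.
\end{gathered}
\end{equation}
Then $v(x_0)\le CK(D/R)^{\chi'}$.
\end{lemma}
\begin{proof}
Set $W=|\nabla u_1|+|\nabla u_2|$, $Y=W+K/D$ and $d\mu=\mathbf1_GY^p\,dw$. By \eqref{eqn:comparison-hyp},
\begin{equation}\label{eqn:mu}
\mu(B(x,r))\le CK^pD^{-bp}r^{bp-p}w(B(x,r))
\end{equation}
on interior balls centered in $G$. The estimate extends to all interior balls, by covering $G\cap B(x,r)$ with boundedly many balls of radius $r/4$ centered in that set. Apply \eqref{eqn:hardy} with $\lambda=p-bp$, and use $\delta\le D$ and $Y\ge K/D$ on $G$. By density, every $\varphi\in H^{1,p}_0(\Omega;w)$ that vanishes off $G$ satisfies
\begin{equation}\label{eqn:two-traces}
\int|\varphi|^p\,d\mu\le CK^p\int|\nabla\varphi|^p\,dw,\qquad
\int|\varphi|^p\,dw\le CD^p\int|\nabla\varphi|^p\,dw.
\end{equation}

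Put $m(k,r)=\mu(\{v>k\}\cap B(x_0,r))$. We claim that, for $0<k<k'$, $\ell\ge D$ and $r+\ell\le R$,
\begin{equation}\label{eqn:recursion}
m(k',r)\le C\left(\frac K{k'-k}\right)^p\left(\frac D\ell\right)^{\chi p}m(k,r+\ell).
\end{equation}
Let $\eta\in C_c^\infty(B(x_0,r+\ell))$ equal one on $B(x_0,r)$, with $0\le\eta\le1$ and $|\nabla\eta|\le C/\ell$. Let $s=\chi+1$ if $p\ne2$ and $s=1$ if $p=2$, and write
\[
\psi=(v-k)_+,\qquad\varphi=\psi\eta^s,\qquad I=\int|\nabla\varphi|^p\,dw,\qquad m=m(k,r+\ell).
\]
By \eqref{eqn:comparison-hyp}, $\psi\eta$ has compact support in $G$, and $\psi/\ell\le K/D\le Y$ on $G$. Since $(k'-k)^pm(k',r)\le CK^pI$ by \eqref{eqn:two-traces}, it suffices to prove
\begin{equation}\label{eqn:I}
I\le C(D/\ell)^{\chi p}m.
\end{equation}

Suppose that $p>2$, so that $p(s-1)=2s$. Test the differential inequality with $\psi\eta^{sp}$. By \eqref{eqn:monotone} and Young's inequality,
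\[
\int|\nabla\psi|^p\eta^{sp}\,dw\le\int W^{p-2}|\nabla\psi|^2\eta^{sp}\,dw\le\frac C{\ell^2}\int W^{p-2}\psi^2\eta^{sp-2}\,dw.
\]
We have $sp-2\ge2s$ and $(\psi/\ell)^p\eta^{p(s-1)}\le\ell^{-2}Y^{p-2}\varphi^2$. H\"older's inequality and \eqref{eqn:two-traces} therefore give
\[
I\le\frac C{\ell^2}\int Y^{p-2}\varphi^2\,dw\le C(D/\ell)^2I^{2/p}m^{1-2/p},
\]
which is \eqref{eqn:I}. If $p=2$, the same test gives $I\le C\int\psi^2|\nabla\eta|^2\,dw$, and \eqref{eqn:I} follows from $\psi\le DY$.

Suppose that $p<2$, so that $2(s-1)=ps$. By \eqref{eqn:monotone} and $|\nabla v|\le W$,
\[
|\A(\nabla u_1)-\A(\nabla u_2)|^{p/(p-1)}\le CW^{p-2}|\nabla v|^2.
\]
Testing with $\psi\eta^{2s}$ and using Young's inequality and $2s-p\ge ps$, we obtain
\[
\int W^{p-2}|\nabla\psi|^2\eta^{2s}\,dw\le\frac C{\ell^p}\int\psi^p\eta^{2s-p}\,dw\le\frac C{\ell^p}\int\varphi^p\,dw.
\]
Also $Y^{p-2}(\psi/\ell)^2\eta^{2(s-1)}\le\ell^{-p}\varphi^p$. Hence $\int Y^{p-2}|\nabla\varphi|^2\,dw\le C(D/\ell)^pI$ by \eqref{eqn:two-traces}, and H\"older's inequality gives
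\[
I\le\left(\int Y^{p-2}|\nabla\varphi|^2\,dw\right)^{p/2}m^{1-p/2}\le C(D/\ell)^{p^2/2}I^{p/2}m^{1-p/2}.
\]
This is again \eqref{eqn:I}, and \eqref{eqn:recursion} is proved.

Write $v(x_0)=\kappa K$ and $\Lambda=R/D$. Since $\kappa\le1$, it is enough to show that $\kappa\ge\Lambda^{-\chi'}$ forces $\Lambda\le C$. Assume that $\kappa\ge\Lambda^{-\chi'}$, and let $J$ be a positive integer with $2J\le\Lambda$. Applying \eqref{eqn:recursion} $J$ times, with $k'-k=\kappa K/(4J)$ and $\ell=R/(2J)$, gives
\[
m(\kappa K/2,R/2)\le C_J\Lambda^{-(\chi-\chi')pJ}m(\kappa K/4,R).
\]
Put $\varrho=\frac14(\kappa/4)^{1/b}D$. On $G\cap\{v>\kappa K/4\}$ we have $\delta\ge4\varrho$. Covering this set by balls of radius $\varrho$ with bounded overlap, we obtain from \eqref{eqn:mu}
\[
m(\kappa K/4,R)\le C(K/\varrho)^pw(B(x_0,2R)).
\]
The oscillation bound in \eqref{eqn:comparison-hyp} gives $v>\kappa K/2$ on $B(x_0,\varrho)$, so
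\[
m(\kappa K/2,R/2)\ge(K/D)^pw(B(x_0,\varrho)).
\]
Now $D/\varrho\le R/\varrho\le C\Lambda^{1+\chi'/b}$. By doubling, the last three displays yield $1\le C_J\Lambda^{Q-(\chi-\chi')pJ}$, where $Q$ does not depend on $J$. Fix $J$ so that the exponent is negative. Then either $\Lambda<2J$, or this inequality bounds $\Lambda$.
\end{proof}

\subsection{Uniqueness below the critical growth}
Recall $\sigma(\Omega)$ and $\sigma_*$ from \eqref{eqn:sigma}.

\begin{theorem}\label{thm:uniqueness}
Under the hypotheses of Theorem \ref{thm:main}, the solution satisfying \eqref{eqn:growth} is unique if $p=2$ or $\sigma(\Omega)<\sigma_*$. Under the hypotheses of Corollary \ref{cor:depth}, the bounded solution is unique if $p=2$ or $\sigma(\Omega)<1$.
\end{theorem}
\begin{proof}
Let $u_1,u_2$ be two solutions. If $p=2$, apply \eqref{eqn:main-bound} to $u_1-u_2$, with $L=0$.

If $p\ne2$, then $\sigma_*=\chi/(\chi+\beta)$. Choose $\chi'<\chi$ and $\sigma$ with $\sigma(\Omega)<\sigma<\chi'/(\chi'+\beta)$. There are $R_j\to\infty$ such that $\delta\le R_j^\sigma$ in $\Omega\cap B(0,R_j)$. Fix $x_0\in\Omega$ and $0<b<\min\{\beta,\ain\}$. By \eqref{eqn:main-bound} and \eqref{eqn:main-interior}, Lemma \ref{lem:comparison} applies for large $j$, with $R=R_j/2$, $D=R_j^\sigma$ and $K=C(1+L)D^\beta$. Hence
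\[
u_1(x_0)-u_2(x_0)\le C(1+L)R_j^{\sigma\beta-(1-\sigma)\chi'}\longrightarrow0.
\]
By symmetry, $u_1=u_2$.

For the second assertion, $\|\nu\|_\beta$ is finite for all small $\beta$, and bounded solutions satisfy \eqref{eqn:growth} for every $\beta$. Since $\sigma_*\to1$ as $\beta\downarrow0$, the first assertion applies.
\end{proof}

\subsection{Examples of nonuniqueness}
In this subsection $w=1$, and we write $x=(y,t)\in\R^{n-1}\times\R$. We choose a first solution $u_0$ for which the equation of the difference $u-u_0$ conducts much better along a central tube than across the surrounding shell. A nonzero difference can then be sustained from infinity.

\begin{theorem}\label{thm:example}
Let $1<p\le n$, $p\ne2$, $0<\beta<1$ and $\sigma_*<\sigma<1$. Let
\[
\Omega=\{(y,t):t>0,\ |y|<4t^\sigma\},
\]
so that $\Omega$ is convex and $\sigma(\Omega)=\sigma$. Let $g=0$.
\begin{enumerate}
\item[(i)] There is a signed measure $\nu$ satisfying \eqref{eqn:morrey} with $\lambda=\lambda_\beta$ for which \eqref{eqn:DE} has two distinct solutions with finite $C^\beta(\cl\Omega)$ seminorm.
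\item[(ii)] There is a signed locally finite measure $\nu$ with $\|\nu\|_\beta<\infty$ for which \eqref{eqn:DE} has two distinct bounded solutions. For the same measure, the zero-boundary problem in the half-space $\{t>0\}$ also has two distinct bounded solutions.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\rho=\rho(t)=t^\sigma-1$. We call $\{|y|<\rho\}$ the core and $\{\rho<|y|<3\rho\}$ the shell. Define
\[
u_0(y,t)=t^{\sigma(\beta-1)}\times
\begin{cases}
(\rho-|y|)_+,&p>2,\\
\bigl(\rho-\bigl||y|-2\rho\bigr|\bigr)_+,&p<2,
\end{cases}
\qquad\nu=-\Delta_pu_0.
\]
The set $\{u_0>0\}$ is the core if $p>2$ and the shell if $p<2$. On this set $t>1$, $\delta\asymp t^\sigma$, $u_0\le C\delta^\beta$ and $|\nabla u_0|\asymp t^{\sigma(\beta-1)}$. On its smooth pieces,
\[
|\A(\nabla u_0)|\le Ct^{\sigma(1-\lambda_\beta)},\qquad
|\nabla\A(\nabla u_0)|\le Ct^{\sigma(1-\lambda_\beta)}\left(t^{-\sigma}+\frac{n-2}{|y|}\right).
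\]
The field $\A(\nabla u_0)$ jumps only across the convex hypersurfaces $|y|=j\rho$, $j=1,2,3$. The axis meets $\spt u_0$ in a set of zero $(n-1)$-dimensional measure and carries no mass. Thus $\nu$ is a measure. On an interior ball of radius $r$ we have $t^\sigma>r/4$. Since $\lambda_\beta>1$, the mass of $|\nu|$ on the ball is at most $Cr^{1-\lambda_\beta}r^{n-1}$. This is \eqref{eqn:morrey}.

We construct a second solution. Let $v_0=0$ for $t\le2$, and
\[
v_0=\min\{t-2,1\}\min\{(2-|y|/\rho)_+,1\}\quad\text{for }t>2.
\]
Put $\Omega_r=\Omega\cap\{t<r\}$, and let $T$ be a large power of two. Let $u_T$ solve $-\Delta_pu_T=\nu$ in $\Omega_T$ with Sobolev boundary values $u_0+v_0$, and put $v=u_T-u_0$. Comparison gives $0\le v\le1$. Among functions with its boundary values, $v$ minimizes the integral of
\[
\tfrac1p|\nabla u_0+\nabla v|^p-\tfrac1p|\nabla u_0|^p-\A(\nabla u_0)\cdot\nabla v.
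\]
By \eqref{eqn:monotone}, this integrand is comparable to $\Psi(|\nabla v|)$, where $\Psi(\tau)=(|\nabla u_0|+\tau)^{p-2}\tau^2$. The function $\Psi$ is increasing and doubling in $\tau$, uniformly in $x$.

Set $a_0(t)=t^{\sigma(\beta-1)(p-q)}$ and $a_1(t)=a_0(t)t^{-\sigma(q+\beta|p-2|)}$. For $t\ge2$, the definition of $u_0$ gives, in both cases,
\begin{equation}\label{eqn:Psi}
\begin{aligned}
\Psi(\tau)&\ge ca_0(t)\tau^q&&\text{in the core, for }\tau\ge0,\\
\Psi(\tau)&\le Ca_0(t)\tau^q&&\text{in the core, for }0\le\tau\le2t^{-\sigma},\\
\Psi(t^{-\sigma})&\le Ca_1(t)&&\text{in the shell}.
\end{aligned}
\end{equation}
Define $e_0$ and $e_1$ by
\[
r^{e_0}=a_0(r)r^{1-q+\sigma(n-1)},\qquad r^{e_1}=a_1(r)r^{1+\sigma(n-1)}.
\]
Then $e_0-e_1=\sigma(q+\beta|p-2|)-q>0$, because $\sigma>\sigma_*$. Moreover $e_0>0$. Indeed, if $p>2$, then $e_1=1+\sigma(n-1-p)\ge1-\sigma$. If $p<2$, then $e_0=1-p+\sigma(n-1)$ and $\sigma>\sigma_*>p/2>p-1$. Fix $e$ with $\max\{e_1,0\}<e<e_0$. For $t>3$, $\nabla v_0$ vanishes off the shell and is bounded by $Ct^{-\sigma}$. Hence
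\begin{equation}\label{eqn:leak}
\int_{\Omega_r}\Psi(|\nabla v_0|)\,dx+\int_2^ra_1(t)t^{\sigma(n-1)}\,dt\le Cr^e\quad(r\ge3).
\end{equation}

We claim that there are $r_0$ and $C$, independent of $T$, such that
\begin{equation}\label{eqn:example-energy}
\mathcal I(r):=\int_{\Omega_r}\Psi(|\nabla v|)\,dx\le Cr^e\quad(r_0\le r\le T).
\end{equation}
For $r\ge T/2$, this follows from minimality and \eqref{eqn:leak}. For $3\le r<T/2$, we use Widman's hole-filling argument \cite{Widman}. Put $r'=r+r^\sigma$ and $Q=\Omega_{r'}\setminus\cl{\Omega_r}$. Let $\bar v\in[0,1]$ be the mean of $v$ over the part of the core in $Q$. With $\eta=\min\{r^{-\sigma}(t-r)_+,1\}$, the competitor $\eta v+(1-\eta)\bar vv_0$ gives
\[
\mathcal I(r')\le C\int_Q\Psi(|\nabla v|)\,dx+Cr^e+C\int_Q\Psi(r^{-\sigma}|v-\bar vv_0|)\,dx.
\]
We split the last integral into three parts. In the core $v_0=1$, and this part of $Q$ is convex with diameter and inradius comparable to $r^\sigma$. By \eqref{eqn:Psi} and the $L^q$ Poincar\'e inequality, it contributes at most $C\int_Q\Psi(|\nabla v|)\,dx$. The shell contributes at most $Cr^e$, by \eqref{eqn:Psi} and \eqref{eqn:leak}. Where $|y|>3\rho$, we have $v_0=0$ and $\Psi(\tau)=\tau^p$. Since $v=0$ on $|y|=4t^\sigma$, integration along radii bounds this part by $C\int_Q\Psi(|\nabla v|)\,dx$. Consequently,
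\[
\mathcal I(r)\le\vartheta\mathcal I(r')+Cr^e
\]
with a fixed $\vartheta<1$. Since $\sigma<1$, we can choose $r_0\ge3$ so that $\vartheta(r'/r)^e\le(1+\vartheta)/2$ for $r\ge r_0$. Dividing by $r^e$ and absorbing the finite quantity $\sup_{r_0\le r\le T}r^{-e}\mathcal I(r)$ proves \eqref{eqn:example-energy}.

Let $V(t)=\fint_{|z|<1}v(\rho(t)z,t)\,dz$, so that $V(T)=1$. Since $|\rho'|\le1$, H\"older's inequality, \eqref{eqn:Psi} and \eqref{eqn:example-energy} give
\[
\int_r^{2r}|V'|\,dt\le Cr\left(\frac{\mathcal I(2r)}{a_0(r)r^{1+\sigma(n-1)}}\right)^{1/q}\le Cr^{(e-e_0)/q}\quad(r_0\le r\le T/2).
\]
Summing over dyadic $r$, we find $r_1$, independent of $T$, such that $V\ge1/2$ on $[r_1,T]$.

By Lemma \ref{lem:compact}, a subsequence of $(u_T)$ converges locally uniformly to a weak solution $u_1$ in $\Omega$. The bound on $V$ shows that $u_1\ne u_0$. In a layer $\{\delta<c\}$ we have $u_0=0$, so $u_T$ is $p$-harmonic there with values in $[0,1]$. Estimate \eqref{eqn:abd} with $\alpha=1$ gives, in the limit,
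\[
0\le u_1-u_0\le\min\{C\delta,1\}.
\]
Thus $u_0$ and $u_1$ both solve \eqref{eqn:DE} and satisfy \eqref{eqn:growth}. Theorem \ref{thm:main} gives their H\"older continuity and proves (i).

For (ii), replace $u_0$ by the bounded function $\dist(u_0,2\mathbb Z)$, and again put $\nu=-\Delta_pu_0$. The gradient changes only in sign, across a locally finite family of level hypersurfaces, so $\nu$ is a locally finite measure. Since $|\nabla u_0|\le C\delta^{\beta-1}$, we have $\|\nu\|_\beta<\infty$. The function $\Psi$ is unchanged. The construction above therefore gives a second solution $u_1$ with $u_0\le u_1\le u_0+1$.

Finally, extend $u_0$ and $u_1$ by zero to $\R^n$. The extension of $u_1$ is Lipschitz near $\partial\Omega$, by the interior gradient estimate. Let $U_j$ solve $-\Delta_pU_j=\nu$ in $\{t>0\}\cap B(0,j)$ with boundary values $u_1$. Comparison in this set gives $u_0\le U_j\le u_0+1$, and comparison in $\Omega\cap B(0,j)$ then gives $U_j\ge u_1$. Lemma \ref{lem:compact} yields a weak solution $U$ in the half-space with $u_1\le U\le u_0+1$. Since $u_0=0$ for $t<1$, \eqref{eqn:abd} gives $U\le Ct$ there. Thus $U$ and $u_0$ are distinct bounded solutions with zero boundary values.
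\end{proof}

The last assertion shows that the assumption of bounded support cannot be dropped from the half-space uniqueness result \cite[Corollary 6.5]{Hara}.

\section{A necessary condition on the exponent}

A single source suffices to detect the boundary exponent.

\begin{theorem}\label{thm:necessity}
Assume \eqref{eqn:cdc}, and let $0<\beta<1$. Suppose that the equation $-\Delta_{p,w}S=\delta^{-\lambda_\beta}w$ has a weak solution in $\Omega$ with $0\le S\le C_S\delta^\beta$. Then $\beta\le\abd$. If $w=1$, then $\beta<\abd$.
\end{theorem}
\begin{proof}
In this proof the constants may depend on $C_S$. Let $B=B(x,\delta(x)/8)$, and let $\eta$ be a cutoff in $2B$ that equals one on $B$. Testing with $\eta^p(S+\tau)^{1-p}$ and using Young's inequality gives
\[
\fint_B(S+\tau)^{1-p}\,dw\le C\delta(x)^{-\beta(p-1)}\quad(\tau>0).
\]
Thus $S\ge c\delta(x)^\beta$ on a subset of $B$ of at least half its $w$-measure. The weak Harnack inequality for supersolutions gives $S(x)\ge c\delta(x)^\beta$. Fix $0<b<\min\{\beta,\ain,\abd\}$. The source satisfies \eqref{eqn:morrey} with $\lambda=\lambda_\beta$, so \eqref{eqn:interior} applies. After multiplication by a constant, $S$ satisfies
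\begin{equation}\label{eqn:S}
-\Delta_{p,w}S\ge0,\qquad\delta^\beta\le S\le C\delta^\beta,\qquad
E(S;B)+\osc_BS\le C\delta(x)^{\beta-b}r^b
\end{equation}
for all interior balls $B=B(x,r)$. We show that \eqref{eqn:S} alone implies $\beta\le\abd$.

Let $h$ be as in \eqref{eqn:abd}, with $|h|\le1$, and let $0<\theta<1/2$. We claim that there is $\Lambda\ge6$, depending on $\theta$, such that, for $P,t>0$ and $\Lambda t<\varrho\le R$,
\begin{equation}\label{eqn:improvement}
\begin{aligned}
&|h|\le P(S+t^\beta)\ \text{ in }\Omega\cap B(\xi,\varrho)\\
&\qquad\Longrightarrow\quad|h|\le2P(S+(\theta t)^\beta)\ \text{ in }\Omega\cap B(\xi,\varrho-\Lambda t).
\end{aligned}
\end{equation}
Let $x_0\in\Omega\cap B(\xi,\varrho-\Lambda t)$, and put $u_1=\pm h$ and $u_2=2PS$. Suppose that $x\in\Omega\cap B(x_0,\Lambda t/2)$ and $u_1(x)>u_2(x)$. Then $S(x)<t^\beta$, so $\delta(x)<t$. Let $\xi'$ be a boundary point nearest to $x$. We have $B(\xi',2t)\subset B(\xi,\varrho)$, and $|h|\le CPt^\beta$ in $\Omega\cap B(\xi',2t)$. By \eqref{eqn:abd} with exponent $b$,
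\[
|h|\le CPt^\beta(\delta(x)/t)^b\quad\text{in }B(x,\delta(x)).
\]
Together with \eqref{eqn:interior} for $h$ and \eqref{eqn:S}, this proves \eqref{eqn:comparison-hyp} with $D=t$ and $K=CPt^\beta$. Lemma \ref{lem:comparison}, with radius $\Lambda t/2$, gives $|h(x_0)|-2PS(x_0)\le CPt^\beta\Lambda^{-\chi/2}$. Taking $\Lambda$ large proves \eqref{eqn:improvement}.

Start with $\varrho=R$, $t=t_0:=R/(4\Lambda)$ and $P=t_0^{-\beta}$, and iterate. The total loss of radius is less than $R/2$. Hence, for every $j\ge0$,
\[
|h|\le2^jt_0^{-\beta}\bigl(S+(\theta^jt_0)^\beta\bigr)\le C(2\theta^\beta)^j\quad\text{in }\Omega\cap B(\xi,\theta^jt_0).
\]
This gives \eqref{eqn:abd} with $\alpha=\beta-\log2/\log(1/\theta)$. Letting $\theta\downarrow0$ proves $\beta\le\abd$.

Suppose now that $w=1$, and return to the original $S$. The interior gradient estimate for the $p$-Laplace equation with bounded right-hand side \cite{Tolksdorf}, applied after scaling, gives $|\nabla S|\le C\delta^{\beta-1}$. Hence $|\nabla S|^p/S\le C\delta^{-\lambda_\beta}$. For small $\epsilon>0$,
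\[
-\Delta_pS^{1+\epsilon}=(1+\epsilon)^{p-1}S^{\epsilon(p-1)}\left(\delta^{-\lambda_\beta}-\epsilon(p-1)\frac{|\nabla S|^p}S\right)\ge0.
\]
A multiple of $S^{1+\epsilon}$ therefore satisfies \eqref{eqn:S} with $(1+\epsilon)\beta$ in place of $\beta$. It follows that $(1+\epsilon)\beta\le\abd$.
\end{proof}

For the Laplacian on a planar sector, the failure at the endpoint was observed in \cite[Remark 3.3]{Hara}. In the unweighted case we obtain the following characterization for every $p$ and every domain.

\begin{corollary}\label{cor:characterization}
Let $w=1$, assume \eqref{eqn:cdc}, and let $0<\beta<1$ and $g=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\beta<\abd$.
\item[(ii)] For every $\nu\ge0$ satisfying \eqref{eqn:morrey} with $\lambda=\lambda_\beta$, problem \eqref{eqn:DE} has a nonnegative solution with $[u]_{C^\beta(\cl\Omega)}<\infty$.
\item[(iii)] Such a solution exists for $d\nu=\delta^{-\lambda_\beta}\,dx$.
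\end{enumerate}
\end{corollary}
\begin{proof}
Since $\ain\ge1$, Theorem \ref{thm:main} shows that (i) implies (ii). Statement (iii) is a special case of (ii). A solution as in (iii) satisfies $0\le u\le[u]_{C^\beta(\cl\Omega)}\delta^\beta$, so Theorem \ref{thm:necessity} gives (i).
\end{proof}

\end{document}
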